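\documentclass[leqno,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thmstar}{Theorem}
\renewcommand{\thethmstar}{\Alph{thmstar}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\bo}{\mathcal B}
\newcommand{\ko}{\mathcal K}
\newcommand{\rE}{\mathrm E}
\newcommand{\rL}{\mathrm L}
\newcommand{\rC}{\mathrm C}
\newcommand{\core}{\mathrm c}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lspan}{span}
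\newcommand{\cspan}{\mathop{\overline{\mathrm{span}}}}

\begin{document}

\begin{center}
\textbf{\LARGE A short proof that property (AO) implies $\omega$-solidity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Houdayer and Raum proved that von Neumann algebras with the Akemann--Ostrand property (AO), and in particular free Araki--Woods factors, are $\omega$-solid. We give a short proof that uses neither centralisers of states nor the structure theory of ultraproducts or of type III factors. Instead of unitaries commuting with a state, it uses unitaries commuting with a single selfadjoint operator. We also give short proofs of the two other main theorems of Houdayer and Raum, on continuous cores and on modular invariant subalgebras of free Araki--Woods factors.
\end{abstract}

\section{Introduction and statement of the main results}

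Ozawa \cite{Oz04} discovered that in a finite von Neumann algebra with property (AO), every diffuse subalgebra has an amenable relative commutant. Vaes and Vergnioux \cite{VV07} extended this \emph{solidity} theorem to algebras of arbitrary type. We are concerned with its asymptotic version.

Fix a free ultrafilter $\omega$ on $\NN$. An inclusion $Q\subset M$ is \emph{with expectation} if $Q$ is the range of a faithful normal conditional expectation on $M$. The algebra $M$ is \emph{$\omega$-solid} if $Q$ is amenable whenever $Q\subset M$ is with expectation and $Q'\cap M^\omega$ is diffuse. The following theorem is due to Ozawa \cite{Oz10} for finite algebras and to Houdayer and Raum \cite[Theorem A]{HR15} for arbitrary algebras with separable predual. Houdayer and Isono \cite[Theorem 7.1]{HI16} gave a second proof, valid for $\sigma$-finite algebras.

\begin{thmstar}\label{thm:A}
Every $\sigma$-finite von Neumann algebra with property {\rm (AO)} is $\omega$-solid. This applies to all free Araki--Woods factors $\Gamma(H_\RR,U_t)''$.
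\end{thmstar}

Ozawa's method is to remove compact operators by conjugating with unitaries that commute with $Q$ and tend weakly to $0$. Property (AO) only concerns a dense $\rC^*$-subalgebra of $M$, so the conjugations must also respect approximations in the strong topology. In the finite case, the trace takes care of this. In general, the known proofs look for unitaries in the centraliser of a state, and this is their difficult part.

In \cite[Theorem 2.3]{HR15}, the centraliser of $Q'\cap M^\omega$ is shown to be diffuse. This takes several inductive reindexing arguments and an extension of a theorem of Ando and Haagerup \cite[Theorem 5.2]{AH14}. In \cite{HI16}, the Groh--Raynaud ultraproduct is used to prove that $Q'\cap M^\omega=Q'\cap M$ when $Q$ has no amenable direct summand, and the conclusion is then drawn from \cite[Theorem 2.5]{VV07}. That theorem in turn requires diffuse abelian subalgebras with expectation, whose existence in type ${\rm III}_1$ rests on the work of Connes and St{\o}rmer \cite{CS78}.

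Our observation is that the state only has to be preserved on \emph{one} positive element $a$, which records the error of an approximation chosen in advance. Let $\rE_P$ be the conditional expectation onto $P=Q'\cap M^\omega$ that preserves a suitable state $\vphi^\omega$. If a unitary $u\in P$ commutes with $\rE_P(a)$, then
\[
\vphi^\omega(u^*au)=\vphi^\omega(u^*\rE_P(a)u)=\vphi^\omega(a).
\]
Any maximal abelian subalgebra of $P$ containing $\rE_P(a)$, with expectation or not, provides a weakly null sequence of such unitaries. This replaces all the results of the previous paragraph. The other ingredients, namely local reflexivity and Arveson's extension theorem, are used as in \cite[Lemma 5]{Oz04}. The complete argument is in Subsection \ref{sec:proofA}.

For free Araki--Woods factors, \cite{HR15} contains two further main theorems. The $\omega$-solidity assertion below is \cite[Theorem B]{HR15}.

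\begin{thmstar}\label{thm:B}
Assume that $U:\RR\to\mathcal O(H_\RR)$ has a mixing subrepresentation of codimension at most $1$. Then the continuous core of the factor $\Gamma(H_\RR,U_t)''$ has property {\rm (AO)}. It is therefore an $\omega$-solid factor of type ${\rm II}_\infty$.
\end{thmstar}

The original proof uses a malleable deformation, spectral gap rigidity and intertwining techniques. In Subsection \ref{sec:proofB}, we compute one commutator and apply Theorem \ref{thm:A}. The use of Toeplitz algebras to verify (AO) comes from \cite{Sh04,Ho07}. Relative forms of (AO) for continuous cores are due to Isono \cite{Is15,Is26}. For the related notion of biexactness, mixing is used to pass from a relative property to the absolute one in \cite{TY25,KY26}.

The last statement is \cite[Theorem C]{HR15}. We refer to \cite{BH16} for a generalisation.

\begin{thmstar}\label{thm:C}
Assume that $U:\RR\to\mathcal O(H_\RR)$ is weakly mixing and put $M=\Gamma(H_\RR,U_t)''$. Let $Q\neq\CC1$ be a von Neumann subalgebra of $M$ that is globally invariant under the modular group of the free quasi-free state. Then $Q'\cap M^\omega=\CC1$, and $Q$ is a full non-amenable factor of type ${\rm III}_1$.
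\end{thmstar}

As in \cite{HR15}, the underlying idea is Popa's asymptotic orthogonality \cite{Po83}. We express it through a state, in the spirit of \cite{BC15}. Averaging this state over the modular group removes, here too, the need to find elements in the centraliser of $Q'\cap M^\omega$. The proof is in Section \ref{sec:proofC}.

\section{Preliminaries}

Inner products are linear in the first variable. A von Neumann algebra is \emph{diffuse} if it has no minimal projection, and $Q\subset\bo(\cH)$ is \emph{amenable} if there is a norm one projection from $\bo(\cH)$ onto $Q$. For a faithful normal state $\vphi$, the norm $\|x\|_\vphi=\vphi(x^*x)^{1/2}$ induces the strong topology on bounded sets.

The only modular theory in the proof of Theorem \ref{thm:A} is Takesaki's theorem \cite[Theorem IX.4.2]{Ta03}: a von Neumann subalgebra is the range of a $\vphi$-preserving normal conditional expectation if and only if it is globally invariant under the modular group $(\sigma_t^\vphi)$.

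\subsection{Ultraproduct von Neumann algebras}

Let $M$ be $\sigma$-finite and let $\mathcal I\subset\ell^\infty(\NN,M)$ consist of the sequences that tend to $0$ $*$-strongly along $\omega$. Ocneanu's ultraproduct \cite[Chapter 5]{Oc85} is the quotient $\rC^*$-algebra
\[
M^\omega=\{x\in\ell^\infty(\NN,M) : x\mathcal I\subset\mathcal I,\ \mathcal Ix\subset\mathcal I\}/\mathcal I .
\]
It is a von Neumann algebra that contains $M$ as the constant sequences. The formula
\[
\rE_\omega((x_n)^\omega)=\lim_{n\to\omega}x_n\qquad(\sigma\text{-weak limit})
\]
defines a faithful normal conditional expectation $\rE_\omega:M^\omega\to M$. We put $\vphi^\omega=\vphi\circ\rE_\omega$. Nothing else about $M^\omega$ is needed for Theorem \ref{thm:A}.

\subsection{Free Araki--Woods factors}

We recall the construction of \cite{Sh97}; see also \cite{Va05}. Let $U$ be a strongly continuous orthogonal representation of $\RR$ on a separable real Hilbert space $H_\RR$ of dimension at least $2$. On the complexification $H$, write $U_t=A^{{\rm i}t}$ and let $J$ be the complex conjugation. The representation is \emph{mixing} if its coefficients vanish at infinity, and \emph{weakly mixing} if $H$ has no nonzero finite dimensional invariant subspace. Put $K_\RR=(2/(1+A^{-1}))^{1/2}H_\RR$. Both $K_\RR$ and $JK_\RR$ are $U$-invariant.

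On the Fock space $\cF=\CC\Omega\oplus\bigoplus_{n\geq1}H^{\ot n}$, let $\ell(\xi)$ and $r(\xi)$ be the operators of tensoring by $\xi\in H$ on the left and on the right, and let $P_\Omega$ be the projection onto $\CC\Omega$. Put $W(\xi)=\ell(\xi)+\ell(\xi)^*$ and $W_r(\xi)=r(\xi)+r(\xi)^*$. Evaluation on elementary tensors gives
\begin{equation}\label{eq:relations}
\ell(\eta)^*\ell(\xi)=\langle\xi,\eta\rangle1,\qquad
[\ell(\xi),W_r(\eta)]=-\langle\xi,\eta\rangle P_\Omega\qquad(\xi,\eta\in H).
\end{equation}
Define
\[
B_U=\rC^*(1,W(\xi):\xi\in K_\RR),\qquad C_U=\rC^*(1,W_r(\eta):\eta\in JK_\RR).
\]
The \emph{free Araki--Woods factor} is $M=\Gamma(H_\RR,U_t)''=B_U''$, and its commutant is $C_U''$. The vector $\Omega$ is cyclic and separating, and defines the \emph{free quasi-free state} $\vphi$. Up to a sign convention that plays no role here, $\sigma_t^\vphi=\Ad\kappa_t$, where $\kappa_t=1\oplus\bigoplus_{n\geq1}U_t^{\ot n}$. The factor $M$ is of type ${\rm III}_1$ when $U_t\neq1$ for all $t\neq0$. In that case, its \emph{continuous core} $\core(M)=M\rtimes_{\sigma^\vphi}\RR$ is a factor of type ${\rm II}_\infty$.

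\subsection{Property (AO)}

A unital $\rC^*$-algebra $B$ is \emph{locally reflexive} if, for each finite dimensional operator system $F\subset B^{**}$, the inclusion of $F$ is a pointwise weak$^*$ limit of contractive completely positive maps $F\to B$. Following \cite{Oz04}, $M\subset\bo(\cH)$ has \emph{property} (AO) if one can find $\sigma$-weakly dense unital $\rC^*$-subalgebras $B\subset M$ and $C\subset M'$, with $B$ locally reflexive, such that
\begin{equation}\label{eq:AO}
\Bigl\|\sum_i b_ic_i\Bigr\|_{\bo(\cH)/\ko(\cH)}\leq\Bigl\|\sum_i b_i\ot c_i\Bigr\|_{\min}
\end{equation}
for all finite families $b_i\in B$ and $c_i\in C$. The following criterion is standard.

\begin{lemma}\label{lem:criterion}
Let $B\subset M$ and $C\subset M'$ be $\sigma$-weakly dense unital $\rC^*$-subalgebras. If $B$ is contained in a nuclear $\rC^*$-algebra $\cT\subset\bo(\cH)$ with $[\cT,C]\subset\ko(\cH)$, then $M$ has property {\rm (AO)}.
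\end{lemma}

\begin{proof}
Subalgebras of nuclear $\rC^*$-algebras are locally reflexive \cite[Chapter 9]{BO08}. The images of $\cT$ and $C$ in the Calkin algebra commute, so multiplication defines a $*$-homomorphism on $\cT\ot_{\max}C=\cT\ot_{\min}C$. Restricting it to $B\ot_{\min}C$ gives \eqref{eq:AO}.
\end{proof}

\begin{proposition}[{\cite[Chapter 4]{Ho07}}]\label{prop:FAW}
Free Araki--Woods factors have property {\rm (AO)}.
\end{proposition}

\begin{proof}
The Cuntz--Toeplitz algebra $\rC^*(\ell(\xi):\xi\in H)$ is nuclear \cite[Section 4.6]{BO08} and contains $B_U$. By \eqref{eq:relations}, it commutes with $C_U$ modulo compact operators. Apply Lemma \ref{lem:criterion}.
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

\begin{lemma}\label{lem:key}
Let $N$ be a von Neumann algebra with a faithful normal state $\psi$, and let $P\subset N$ be a diffuse von Neumann subalgebra with a $\psi$-preserving conditional expectation $\rE_P:N\to P$. For every selfadjoint $a\in N$, there are unitaries $u_k\in P$ such that $u_k\to0$ $\sigma$-weakly and $\psi(u_k^*au_k)=\psi(a)$ for all $k\in\NN$.
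\end{lemma}

\begin{proof}
Let $\cA\subset P$ be a maximal abelian $*$-subalgebra containing $\rE_P(a)$. It is diffuse: if $e$ were a minimal projection of $\cA$, then $ePe$ would commute with $\cA$, whence $ePe=\cA e=\CC e$. So $(\cA,\psi)$ is the $\rL^\infty$-algebra of a nonatomic probability space. Take for $(u_k)_k$ a sequence of Rademacher functions. It is bounded and orthonormal, hence $\sigma$-weakly null, and $\psi(u_k^*au_k)=\psi(u_k^*\rE_P(a)u_k)=\psi(\rE_P(a))=\psi(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:FAW}, only the first assertion needs a proof. Let $M\subset\bo(\cH)$, $B$ and $C$ be as in the definition of (AO). Let $\rE_Q:M\to Q$ be a faithful normal conditional expectation and assume that $P=Q'\cap M^\omega$ is diffuse. Choose a faithful normal state $\vphi$ on $M$ with $\vphi\circ\rE_Q=\vphi$. Since $\rE_Q\circ\rE_\omega$ preserves $\vphi^\omega$, the modular group of $\vphi^\omega$ leaves $Q$, and hence $P$, globally invariant. By Takesaki's theorem, Lemma \ref{lem:key} applies to $P\subset(M^\omega,\vphi^\omega)$.

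We will show that
\begin{equation}\label{eq:goal}
\Bigl\|\sum_{i=1}^d x_ic_i\Bigr\|\leq\Bigl\|\sum_{i=1}^d x_i\ot c_i\Bigr\|_{\min}
\qquad(x_1,\dots,x_d\in Q,\ c_1,\dots,c_d\in C).
\end{equation}
Fix such elements, with $\|\sum_i x_i\ot c_i\|_{\min}=1$, and fix $\veps>0$.

\medskip
\textbf{Step 1: Approximation in $B$.}
The normal surjection $B^{**}\to M$ identifies $M$ with a direct summand of $B^{**}$. By local reflexivity, the inclusion $\lspan\{x_1,\dots,x_d\}\subset M$ is therefore a pointwise $\sigma$-weak limit of complete contractions $\theta$ with values in $B$. Such maps form a convex set, and convex subsets of $\rL^2(M,\vphi)^{\oplus d}$ have the same weak and norm closures. So we can choose $\theta$ such that the elements $b_i=\theta(x_i)\in B$ satisfy
\begin{equation}\label{eq:approx}
\|b_i\|\leq\|x_i\|,\qquad
\Bigl\|\sum_i b_i\ot c_i\Bigr\|_{\min}\leq1,\qquad
\sum_i\|b_i-x_i\|_\vphi^2\leq\veps .
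\end{equation}

\textbf{Step 2: Removing the compact operators.}
Let $u_k\in P$ be the unitaries given by Lemma \ref{lem:key} for
\[
a=\sum_i(b_i-x_i)^*(b_i-x_i).
\]
Write $u_k=(u_{k,n})^\omega$ with contractions $u_{k,n}\in M$. Taking $\sigma$-weak limits, define a linear contraction
\[
\Theta:\bo(\cH)\to\bo(\cH),\qquad \Theta(T)=\lim_{k\to\omega}\lim_{n\to\omega}u_{k,n}^*Tu_{k,n}.
\]
Since $\rE_\omega$ is normal, $\rE_\omega(u_k)\to0$ $\sigma$-weakly. For compact $T$ and $\xi\in\cH$, we thus have
\[
\lim_{k\to\omega}\lim_{n\to\omega}\|Tu_{k,n}\xi\|=\lim_{k\to\omega}\|T\,\rE_\omega(u_k)\xi\|=0 .
\]
Hence $\Theta$ vanishes on $\ko(\cH)$. Put $y_i=\Theta(b_i)\in M$. As the $u_{k,n}$ commute with $C$, \eqref{eq:AO} and \eqref{eq:approx} give
\begin{equation}\label{eq:bound}
\Bigl\|\sum_i y_ic_i\Bigr\|=\Bigl\|\Theta\Bigl(\sum_i b_ic_i\Bigr)\Bigr\|\leq1 .
\end{equation}
Since $u_k$ commutes with $x_i$, we have $y_i-x_i=\lim_{k\to\omega}\rE_\omega(u_k^*(b_i-x_i)u_k)$. The norm $\|\cdot\|_\vphi$ is $\sigma$-weakly lower semicontinuous and $\|\rE_\omega(\cdot)\|_\vphi\leq\|\cdot\|_{\vphi^\omega}$. Therefore
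\[
\sum_i\|y_i-x_i\|_\vphi^2
\leq\lim_{k\to\omega}\sum_i\|u_k^*(b_i-x_i)u_k\|_{\vphi^\omega}^2
=\lim_{k\to\omega}\vphi^\omega(u_k^*au_k)=\vphi(a)\leq\veps .
\]
Moreover $\|y_i\|\leq\|x_i\|$, so $y_i\to x_i$ strongly as $\veps\to0$. Now \eqref{eq:goal} follows from \eqref{eq:bound}.

\medskip
\textbf{Step 3: Amenability.}
By \eqref{eq:goal}, multiplication defines a unital $*$-homomorphism $Q\ot_{\min}C\to\bo(\cH)$. Arveson's theorem extends it to a unital completely positive map $\Psi:\bo(\cH)\ot_{\min}C\to\bo(\cH)$. The algebra $1\ot C$ lies in the multiplicative domain of $\Psi$, so $\Psi(T\ot1)\in C'=M$ for all $T\in\bo(\cH)$. Thus $T\mapsto\rE_Q(\Psi(T\ot1))$ is a norm one projection from $\bo(\cH)$ onto $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}

We use the following standard facts. Nuclearity passes to quotients and unitisations \cite{BO08}, and to crossed products by $\RR$ \cite[Corollary 7.18]{Wi07}. Moreover, let $D\subset\bo(\cH)$ be a nuclear $\rC^*$-algebra and $X\subset\bo(\cH)$ a closed $D$-bimodule with $X^*X\subset D$. Then $\rC^*(D,X)$ is nuclear. Indeed, it is a quotient of the Toeplitz--Pimsner algebra of the $\rC^*$-correspondence $X$, which is nuclear by \cite[Theorem 7.2]{Ka04}.

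\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $M=\Gamma(H_\RR,U_t)''$. Write $H_\RR=L_\RR\oplus H^0_\RR$, where $\dim L_\RR\leq1$ and $U$ is mixing on $H^0_\RR\neq0$. Then $M$ is of type ${\rm III}_1$, so $\core(M)$ is a type ${\rm II}_\infty$ factor with separable predual. By Theorem \ref{thm:A}, it suffices to verify the hypothesis of Lemma \ref{lem:criterion} for $\core(M)$.

\medskip
\textbf{Step 1: A nuclear algebra on Fock space.}
Let $H^0$ be the complexification of $H^0_\RR$. Since $U$ is trivial on $L_\RR$, we have $L_\RR\subset K_\RR\subset L_\RR+H^0$. Put
\[
D=\rC^*(1,W(e):e\in L_\RR)\subset M,\qquad \cT=\rC^*(D,\ell(H^0))\supset B_U .
\]
The algebra $D$ is commutative, hence nuclear. For $d\in D$, $\xi,\eta\in H^0$ and $\zeta\in\cF$, we have $d(\xi\ot\zeta)=d\Omega\ot\xi\ot\zeta$, because $\xi\perp L_\RR$. It follows that $\ell(\eta)^*d\,\ell(\xi)=\vphi(d)\langle\xi,\eta\rangle1$. So $X=\cspan D\ell(H^0)D$ satisfies $X^*X\subset D$, and $\cT$ is nuclear.

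The automorphisms $\Ad\kappa_t$ define pointwise norm continuous actions on $B_U$, $C_U$ and $\cT$. We claim that
\begin{equation}\label{eq:C0}
\bigl(t\mapsto[b,\kappa_tc\kappa_t^*]\bigr)\in\rC_0(\RR,\ko(\cF))\qquad(b\in\cT,\ c\in C_U).
\end{equation}
As $\rC_0(\RR,\ko(\cF))$ is a closed ideal in $\rC_b(\RR,\bo(\cF))$, it is enough to check this on generators. For $b\in D$, the commutator is zero. For $b=\ell(\xi)$ with $\xi\in H^0$ and $c=W_r(\eta)$, it equals $-\langle\xi,U_t\eta\rangle P_\Omega$ by \eqref{eq:relations}, and this vanishes at infinity by mixing.

\medskip
\textbf{Step 2: Passing to the core.}
On $\cH=\rL^2(\RR,\cF)=\cF\ot\rL^2(\RR)$, define
\[
(\rho_s\zeta)(t)=\zeta(t-s),\qquad \lambda_s=(\kappa_s\ot1)\rho_s,\qquad
(\widehat c\,\zeta)(t)=\kappa_tc\kappa_t^*\zeta(t)\quad(c\in M').
\]
Conjugate the regular representation of the crossed product by the unitary of multiplication by $t\mapsto\kappa_t$. Then $\core(M)$ is generated by $M\ot1$ and the $\lambda_s$. By the commutation theorem for crossed products \cite[Section X.1]{Ta03}, its commutant is generated by the $\widehat c$ and the $\rho_s$.

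For $f\in\rC_c(\RR)$, write $\lambda(f)=\int f(s)\lambda_s\,{\rm d}s$ and $\rho(f)=\int f(s)\rho_s\,{\rm d}s$. Put
\begin{align*}
\widetilde\cT&=\CC1+\cspan\{(b\ot1)\lambda(f):b\in\cT,\ f\in\rC_c(\RR)\},\\
\widetilde C&=\CC1+\cspan\{\widehat c\,\rho(g):c\in C_U,\ g\in\rC_c(\RR)\},
\end{align*}
and define $\widetilde B\subset\widetilde\cT$ by restricting $b$ to $B_U$. Each of these is the image of a $\rC^*$-crossed product by $\RR$, with the unit adjoined. In particular, $\widetilde\cT$ is nuclear. The algebras $\widetilde B$ and $\widetilde C$ are $\sigma$-weakly dense in $\core(M)$ and $\core(M)'$. Finally,
\[
[(b\ot1)\lambda(f),\widehat c\,\rho(g)]=[b\ot1,\widehat c\,]\,\rho(g)\lambda(f).
\]
By \eqref{eq:C0}, $[b\ot1,\widehat c\,]$ is a norm limit of sums of operators $K\ot h$ with $K\in\ko(\cF)$ and $h\in\rC_c(\RR)$. Each $(K\ot h)\rho(g)$ is compact, since the kernel $h(t)g(t-s)$ is square integrable. Hence $[\widetilde\cT,\widetilde C]\subset\ko(\cH)$.
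\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:proofC}

In this section, $U$ is weakly mixing and $M=\Gamma(H_\RR,U_t)''$. The representations $U^{\ot n}$, $n\geq1$, then have no nonzero invariant vector, so the fixed point algebra $M^\vphi$ of the modular group is $\CC1$.

\begin{lemma}\label{lem:product}
Let $\mu$ be an $\Ad\kappa$-invariant state on $\bo(\cF)$ that vanishes on $P_\Omega$ and is normal on $M$ and on $M'$. Then $\mu(bc)=\vphi(b)\mu(c)$ for all $b\in M$ and $c\in M'$.
\end{lemma}

\begin{proof}
Define a positive operator $S$ on $H$ by $\langle S\xi,\eta\rangle=\mu(\ell(\xi)\ell(\eta)^*)$. It commutes with $U$. For an orthonormal basis $(e_j)_j$ of $H$, the projections $\ell(e_j)\ell(e_j)^*$ are pairwise orthogonal, so $\Tr(S)\leq1$. Thus $S$ is compact, and weak mixing forces $S=0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vanish}
\mu(\ell(\xi)T)=\mu(T\ell(\xi)^*)=0\qquad(\xi\in H,\ T\in\bo(\cF)).
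\end{equation}
The operators $\ell(\xi_1)\cdots\ell(\xi_p)P_\Omega\ell(\eta_1)^*\cdots\ell(\eta_q)^*$ with $p,q\geq0$ span a dense subspace of $\ko(\cF)$. Hence $\mu$ vanishes on $\ko(\cF)$.

Let $c\in C_U$. Since $[\ell(\xi)^*,c]$ is compact, \eqref{eq:vanish} also gives $\mu(T\ell(\xi)^*c)=0$ for all $\xi$ and $T$. If $b$ is a polynomial in the generators of $B_U$, then by \eqref{eq:relations}, $b-\vphi(b)1$ is a linear combination of words $\ell(\xi_1)\cdots\ell(\xi_p)\ell(\eta_1)^*\cdots\ell(\eta_q)^*$ with $p+q\geq1$. Therefore $\mu(bc)=\vphi(b)\mu(c)$. By normality and the Cauchy--Schwarz inequality, both sides are separately $*$-strongly continuous in $b\in M$ and $c\in M'$ on bounded sets. Kaplansky's density theorem concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Suppose that $Q'\cap M^\omega\neq\CC1$. Choose $x=(x_n)^\omega\in Q'\cap M^\omega$ with $\vphi^\omega(x)=0$ and $\vphi^\omega(x^*x)=1$. Let $\mathfrak m$ be a translation invariant mean on $\ell^\infty(\RR)$, and define states on $\bo(\cF)$ by
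\[
\psi(T)=\lim_{n\to\omega}\langle Tx_n\Omega,x_n\Omega\rangle,\qquad
\mu(T)=\mathfrak m\bigl(t\mapsto\psi(\kappa_tT\kappa_t^*)\bigr).
\]
The state $\mu$ is $\Ad\kappa$-invariant and $\mu(P_\Omega)=|\vphi^\omega(x)|^2=0$. For $c\in M'$, we have $\mu(c^*c)\leq\sup_n\|x_n\|^2\,\|c\Omega\|^2$, so $\mu$ is normal on $M'$. For $b\in M$, the $\sigma$-weak mean of $t\mapsto\sigma_t^\vphi(b)$ belongs to $M^\vphi$ and thus equals $\vphi(b)1$. As $\psi|_M=\vphi^\omega(x^*\,\cdot\,x)$ is normal, it follows that $\mu|_M=\vphi$. So Lemma \ref{lem:product} applies to $\mu$.

Since $Q\neq\CC1$ is globally invariant under $(\sigma_t^\vphi)$, it contains a nonzero analytic element $y$ with $\vphi(y)=0$. By analyticity, there is $y'\in M'$ with $y'\Omega=y\Omega$. For each $t\in\RR$, the element $\sigma_t^\vphi(y)\in Q$ commutes with $x$, and hence
\[
\lim_{n\to\omega}\|\kappa_t(y-y')\kappa_t^*\,x_n\Omega\|=\lim_{n\to\omega}\|[\sigma_t^\vphi(y),x_n]\Omega\|=0 .
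\]
Thus $\mu(y^*(y-y'))=0$, and we obtain the contradiction
\[
0<\vphi(y^*y)=\mu(y^*y)=\mu(y^*y')=\vphi(y^*)\mu(y')=0 .
\]
This proves that $Q'\cap M^\omega=\CC1$.

The remaining assertions follow from classical results. By Takesaki's theorem, $Q\subset M$ is with expectation, so $Q^\omega\subset M^\omega$ and $Q'\cap Q^\omega=\CC1$. Hence $Q$ is a full factor \cite{Co74}. A von Neumann algebra other than $\CC$ that has a faithful normal state with trivial centraliser is a factor of type ${\rm III}_1$ (see \cite[Lemma 5.3]{AH14}), and this applies to $(Q,\vphi|_Q)$. Finally, the only amenable type ${\rm III}_1$ factor with separable predual is the Araki--Woods factor $R_\infty$ \cite{Ha87}, which is not full. So $Q$ is not amenable.
\end{proof}

\end{document}
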